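# Small holes in Bedford–McMullen carpets: a proof by two carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferguson, Jordan and Rams computed, to first order, how much box and Hausdorff dimension a Bedford–McMullen carpet loses when the orbits entering a small ball are removed. We give a short elementary proof. We trap the survivor set between two ordinary carpets and compare their dimensions by a second moment estimate. The only result quoted in the proof is the dimension formula of Bedford and McMullen. The argument treats both dimensions together, replaces "almost every centre" by explicit conditions, and extends to periodic centres with a unique coding.

## 1. Introduction

### Setting

Fix integers $2\le m<n$, put $\eta=\log m/\log n$, and let $D\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ contain at least two digits. The *row* of the digit $(i,j)$ is $j$. Let $R$ be the set of occupied rows and $t_j$ the number of digits in row $j$. For $\omega=(i_k,j_k)_{k\ge1}\in D^{\mathbb N}$ put
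$$x(\omega)=\sum_k i_kn^{-k},\qquad y(\omega)=\sum_k j_km^{-k},\qquad \Pi\omega=(x(\omega),y(\omega))\bmod 1 .$$
We call $\omega$ a *coding* of $\Pi\omega$. A point has at most four codings. The carpet $X=\Pi(D^{\mathbb N})\subset\mathbb T^2$ is invariant under $T(x,y)=(nx,my)$, and $T\Pi=\Pi\sigma$, where $\sigma$ is the shift. We write $\pi$ for projection to the second coordinate, of points, words or measures.

Bedford [1] and McMullen [13] proved that, for every nonempty digit set,
$$\dim_H X=\frac{\log\sum_{j\in R}t_j^\eta}{\log m},\qquad \dim_{\rm box}X=\frac{\eta\log\#D+(1-\eta)\log\#R}{\log m}.\tag{1}$$
The measure of maximal entropy $\mu_{\max}$ is the uniform Bernoulli measure. The measure of maximal dimension $\mu_{\dim}$ is the Bernoulli measure giving $(i,j)$ a weight proportional to $t_j^{\eta-1}$. We use the same names for their images on $X$.

Let $B$ be the open Euclidean ball in $\mathbb T^2$ with centre $z\in X$ and radius $\varepsilon$. Put
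$$X_B=\{u\in X:T^ku\notin B\text{ for all }k\ge0\},$$
$$\Delta_H=\frac{\dim_HX-\dim_HX_B}{\mu_{\dim}(B)},\qquad \Delta_{\rm box}=\frac{\dim_{\rm box}X-\dim_{\rm box}X_B}{\mu_{\max}(B)}.$$
Here $\dim_{\rm box}X_B$ may be either the upper or the lower box dimension.

Call a digit *thin* if it is alone in its row, and *thick* otherwise. Let $X_{\rm thin}$ be the possibly empty subcarpet generated by the thin digits. Let $X_{\ne d}$ be the subcarpet generated by $D\setminus\{d\}$.

### Results

**Theorem 1.** *Let $z\in X$ be non-periodic, and let $\varepsilon\to0$.*

* *(a) If all digits are thin, then $\Delta_H$ and $\Delta_{\rm box}$ tend to $1/\log m$.*
* *(b) If the orbit of $z$ never meets $X_{\rm thin}$, then $\Delta_H\to1/\log n$.*
* *(c) If, for some thick digit $d$, the orbit of $z$ never meets $X_{\ne d}$, then $\Delta_{\rm box}\to1/\log n$.*

*If instead $z$ has prime period $p$ and a unique coding $c$, then (a)–(c) hold with the limits multiplied by $1-\mu[c_1\dots c_p]$. Here $\mu=\mu_{\dim}$ for $\Delta_H$ and $\mu=\mu_{\max}$ for $\Delta_{\rm box}$.*

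This implies the main result of Ferguson, Jordan and Rams [4, Theorems 1.3 and 1.4], in the following form.

**Theorem 2.** *Let $\nu$ be a $T$-invariant probability measure on $X$.*

1. *Suppose $\nu$ is ergodic with support $X$. For $\nu$-almost every $z$, both $\Delta_{\rm box}$ and $\Delta_H$ tend to $1/\log m$ if all digits are thin, and to $1/\log n$ otherwise.*
2. *Suppose only that $\pi\nu$ is non-atomic. If all digits are thin, then $\Delta_H\to1/\log m$ almost everywhere. Otherwise, $\Delta_H\to1/\log n$ almost everywhere if and only if $\nu(X_{\rm thin})=0$.*

The statements in [4] differ from this in three ways.

* They assume a bound on the local dimension of $\pi\nu$ at $0$, which we do not need.
* Their Theorem 1.3 contains correction factors for periodic $z$ and, when all digits are thin, for periodic $\pi z$. Under its hypotheses these factors equal $1$ almost everywhere (Section 3).
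* Their Theorem 1.4(2) assumes neither ergodicity nor $\nu(X_{\rm thin})=0$. Part 2 shows that the latter condition is necessary. Thus we prove that theorem for every measure for which it is true.

Theorem numbers and comments on [4] refer to its arXiv version. I have not compared them with the journal text.

### Previous work and what is new

First-order formulas for escape rates through small holes are due to Bunimovich and Yurchenko [2] and Keller and Liverani [8]. Ferguson and Pollicott [5] obtained the dimension drop for conformal repellers. For carpets, the only proof I know is that of [4]. Later work treats different models, such as generic self-affine sets with cylinder holes [11] and randomly moving holes [12].

The proof in [4] first estimates dimensions for Markov holes. This uses the transfer operator results of [3], a modification of McMullen's covering argument and two constructions of measures. It then applies the spectral perturbation theory of [5, 8], an annulus estimate, a Borel–Cantelli argument and a perturbation analysis of a maximum over Bernoulli measures.

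Of these steps we keep only an annulus estimate, which we prove directly. The new point is that, for blocks of length a small multiple of $1/\mu(B)$, formula (1) alone gives matching upper and lower bounds. The two constants arise because $1-(1-b)^\eta$ equals $b$ when $b\in\{0,1\}$ and is close to $\eta b$ when $b$ is small.

Three ideas are borrowed. Approximating invariant sets by carpets goes back to Kenyon and Peres [9]. Blocking arguments are standard for hitting times, and Haydn and Yang [7] use them for escape rates. The device used for periodic centres is due to Freitas, Freitas and Todd [6]. No result from these three papers is needed.

Section 2 proves Theorem 1 and Section 3 deduces Theorem 2. We do not use the Markov-hole results [4, Theorems 1.1 and 1.2]. They need some corrections, and the appendix gives short proofs of corrected versions.

## 2. Proof of Theorem 1

Let $\mu$ be $\mu_{\dim}$ or $\mu_{\max}$, according to the dimension considered. We identify a set of words with the union of the corresponding cylinders in $D^{\mathbb N}$.

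Write $\bar f$ for the conditional expectation of $f$ given the row sequence. Given the rows, the digits are independent and uniform within their rows. Hence $\overline{f\circ\sigma}=\bar f\circ\sigma$, and if $f$ depends only on the first $j$ digits, then so does $\bar f$.

### Step 1. The cost of deleting blocks

Call the elements of $D^L$ *blocks*. For $E\subsetneq D^L$, let $X[E]$ be the set coded by concatenations of blocks **not** in $E$. It is a carpet with bases $m^L<n^L$, so it has the same $\eta$.

Put $b=\overline{1_E}$. Above a row word $v\in R^L$ there are $t_v=t_{v_1}\cdots t_{v_L}$ blocks, and $b(v)$ is the fraction of them that lie in $E$. The $\mu_{\dim}$-probability of $v$ is $t_v^\eta/(\sum_jt_j^\eta)^L$. Let $\rho$ be the fraction of words $v\in R^L$ with $b(v)=1$. Then (1) gives
$$\dim_HX-\dim_HX[E]=\frac{-\log\int(1-b)^\eta\,d\mu_{\dim}}{L\log m},\tag{2}$$
$$\dim_{\rm box}X-\dim_{\rm box}X[E]=\frac{-\eta\log(1-\mu_{\max}(E))-(1-\eta)\log(1-\rho)}{L\log m}.\tag{3}$$

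### Step 2. Replacing the ball by words

Put
$$A=\Pi^{-1}B,\quad \delta=\mu(A),\quad \theta=\max_{d\in D}\mu[d]<1,\quad \ell=\lfloor\log_n(1/\varepsilon)\rfloor,\quad K=\ell^2.$$
Let $C_j$ be the set of prefixes of length $j$ of elements of $A$. For $j\le\ell$ the ball meets at most nine rectangles of the $n^{-j}\times m^{-j}$ grid, so $\#C_j\le9$. Also, $A$ contains a cylinder of length $O(\ell)$. Therefore
$$\mu(C_j)\le9\theta^{\min(j,\ell)},\qquad e^{-O(\ell)}\le\delta\le9\theta^\ell.\tag{4}$$
Let $H^+=C_K$, and let $H^-$ be the set of words of length $K$ whose cylinders lie in $A$. Then $H^-\subset A\subset H^+$.

**Lemma 3.** $\mu(H^+\setminus H^-)=o(\delta)$ *as* $\varepsilon\to0$.

*Proof.* By (4) it suffices to prove a bound that is exponentially small in $K$. The image of a cylinder of length $K$ has diameter at most $2m^{-K}$. So each point of $H^+\setminus H^-$ satisfies
$$(x-x_0)^2+(y-y_0)^2=\varepsilon^2+O(m^{-K})\tag{5}$$
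for one of boundedly many lifts $(x_0,y_0)$ of $z$ to the plane. Fix such a lift.

Suppose there are at least two rows. An interval of length $m^{-k}$ is compatible with at most three row words of length $k$, each of exponentially small probability. Hence, for some $\alpha>0$ and all intervals $I$,
$$\mu(y\in I)=O(|I|^\alpha).\tag{6}$$
Take $k=\lfloor\eta K\rfloor$ and $r=(m/n)^{k/2}$. The event $|y-y_0|\le r$ has probability $O(r^\alpha)$.

Now condition on the first $k$ digits. This fixes $x$ to within $n^{-k}$. Since $m^{-K}\le n^{-k}$, (5) confines $(y-y_0)^2$ to an interval of length $O(n^{-k})$. If also $|y-y_0|>r$, then $y$ is confined to two intervals of length $O(n^{-k}/r)=O(m^{-k}r)$. The conditional law of $y$ is a translate of its original law scaled by $m^{-k}$. By (6), these intervals have conditional probability $O(r^\alpha)$. So (5) has probability $O(r^\alpha)$, which is exponentially small in $K$.

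If there is only one row, then $y$ is constant and (6) holds for $x$ in place of $y$. In that case (5) confines $x$ to two intervals of length $O(m^{-K/2})$, which suffices. ∎

### Step 3. The two carpets

Fix a large integer $h$ and put
$$L=\lfloor1/(h\delta)\rfloor .$$
From now on $\varepsilon$ is sufficiently small in terms of $h$ and $z$. Constants in $O(\cdot)$ are independent of $h$ and $\varepsilon$, while $o(\cdot)$ refers to $\varepsilon\to0$ with $h$ fixed. By (4) we have $h<\ell<K<L$ and
$$L\delta=\frac1h+o(1),\qquad K\delta=o(1),\qquad \sum_{j=h}^K\mu(C_j)\le\frac{9\theta^h}{1-\theta}+9K\theta^\ell=O(\theta^h).\tag{7}$$

We first define a set $G$ of blocks whose deletion stops words of $H^+$ from straddling two blocks. For each word of $H^+$ and each splitting of it as $uv$, with $u$ and $v$ nonempty, put into $G$

* all blocks ending with $u$, if $|u|\ge h$;
* all blocks beginning with $v$, if $|u|<h$.

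In the first case $u\in C_{|u|}$. In the second case $v$ begins with the last $\ell-|u|$ letters of one of the at most nine words in $C_\ell$. Hence
$$\mu(G)\le\sum_{j=h}^K\mu(C_j)+9h\theta^{\ell-h}=O(\theta^h).\tag{8}$$
Define
$$E^-=\{\text{blocks containing a word of }H^-\},\qquad E^+=\{\text{blocks containing a word of }H^+\}\cup G.$$
A concatenation of blocks outside $E^+$ contains no word of $H^+$, either within a block or across a junction. A coding of a point of $X_B$ contains no word of $H^-$. Thus
$$X[E^+]\subset X_B\subset X[E^-].\tag{9}$$

### Step 4. The second moment estimate

Let $f=1_{H^+}$, and let $g$ be $f$ or $\bar f$. For $j\ge1$ we have $f\le1_{C_{\min(j,K)}}$. So $g$ is bounded by a function of the first $j$ digits with integral $\mu(C_{\min(j,K)})$. That function is independent of $g\circ\sigma^j$. By Lemma 3 and (7),
$$\sum_{h\le j<L}\int g\cdot(g\circ\sigma^j)\,d\mu\le\mu(H^+)\Big(\sum_{j=h}^K\mu(C_j)+L\mu(H^+)\Big)=O(\delta/h).\tag{10}$$

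Put $V=\bigcup_{0\le i<L}\sigma^{-i}A$. Since $z$ is non-periodic, $A\cap\sigma^{-j}A=\emptyset$ for $0<j<h$. Bonferroni's inequalities and (10) give
$$0\le L\delta-\mu(V)\le L\sum_{0<j<L}\mu(A\cap\sigma^{-j}A)=O(h^{-2}).\tag{11}$$
Each of $E^\pm$ differs from $V$ by a set of measure at most
$$L\mu(H^+\setminus H^-)+K\delta+\mu(G)=O(h^{-2}).$$
Therefore
$$\mu(E^\pm)=\frac1h+O(h^{-2}).\tag{12}$$
In particular $E^\pm\ne D^L$.

### Step 5. Conclusion

Let $E$ be either of $E^\pm$. We show that the relevant numerator in (2) or (3) equals $\kappa/h+O(h^{-2})$, with $\kappa=1$ in case (a) and $\kappa=\eta$ in cases (b) and (c). By (7) and (9), the corresponding ratio $\Delta$ is then $\kappa/\log m+O(1/h)$ for all small $\varepsilon$. Since $h$ is arbitrary and $\eta/\log m=1/\log n$, this proves (a)–(c).

We use one consequence of compactness: for fixed $j$ and small $\varepsilon$, every word of $C_j$ is a prefix of a coding of $z$.

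**(a)** There is exactly one block above each row word, so $b=1_E$ and $\rho=\mu_{\max}(E)$. Both numerators equal $-\log(1-\mu(E))$, and (12) applies.

**(b)** Each coding of $z$ has infinitely many thick digits. Given $N$, choose $j$ so that each coding has at least $N$ of them among its first $j$ digits. For small $\varepsilon$ we get $\bar f\le\overline{1_{C_j}}\le4\cdot2^{-N}$. Hence $\sup\bar f=o(1)$.

Put $S=\sum_{0\le i<L}\bar f\circ\sigma^i$. By (10),
$$\int S^2\,d\mu\le2L\sum_{0\le j<L}\int\bar f\cdot(\bar f\circ\sigma^j)\,d\mu\le2L\Big(h\,\mu(H^+)\sup\bar f+O(\delta/h)\Big)=O(h^{-2}).$$
Since $b\le S+\overline{1_G}$, we obtain $\int b^2\,d\mu\le2\int S^2\,d\mu+2\mu(G)=O(h^{-2})$. Now $(1-b)^\eta=1-\eta b+O(b^2)$ uniformly for $b\in[0,1]$, and $\int b\,d\mu=\mu(E)$. By (12), the numerator in (2) is $\eta/h+O(h^{-2})$.

**(c)** Each coding of $z$ contains $d$ infinitely often. Take $h$ so large that each contains $d$ among its first $h$ digits. For small $\varepsilon$, every word of $H^+$ then contains $d$ both among its first $h$ letters and after them. So every block of $E$ contains $d$, including the blocks of $G$.

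Since $d$ is thick, above every row word there is a block that avoids $d$. Hence $\rho=0$. By (12), the numerator in (3) is $\eta/h+O(h^{-2})$.

### Periodic centres

Non-periodicity was used only in (11). Suppose $z$ has prime period $p$ and a unique coding $c$, which is then $p$-periodic. Following [6], put $Q=A\setminus\sigma^{-p}A$.

For small $\varepsilon$, the set $A$ lies in $[c_1\dots c_p]$ and consists of the sequences whose planar point is within $\varepsilon$ of $(x(c),y(c))$. Prefixing $c_1\dots c_p$ acts as a planar contraction fixing that point, so it maps $A$ into $A$. Hence $A\cap\sigma^{-p}A=[c_1\dots c_p]\cap\sigma^{-p}A$, and
$$\mu(Q)=\lambda\delta,\qquad\text{where }\lambda=1-\mu[c_1\dots c_p].$$

Moreover $Q\cap\sigma^{-j}Q=\emptyset$ for $0<j<h$. If $p\nmid j$, this follows from continuity. If $p\mid j$, it holds because $T^p$ is a linear expansion near $z$: a point of $B$ that is outside $B$ at time $p$ is still farther from $z$ at the times $2p,3p,\ldots$ below $h$.

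Finally, a sequence in $V\setminus\bigcup_{0\le i<L}\sigma^{-i}Q$ visits $A$ at some time in $[L,L+p)$. So this set has measure at most $p\delta$. Applying Bonferroni's inequalities to $Q$ gives $\mu(V)=\lambda/h+O(h^{-2})$. Thus (12) and Step 5 hold with leading term $\lambda/h$ in place of $1/h$. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

**Part 1.** An ergodic measure with infinite support has no atoms, and there are only countably many periodic points. So almost every $z$ is non-periodic.

If all digits are thin, apply Theorem 1(a). In this case $\pi\nu$ is also ergodic with infinite support, so $\pi z$ is almost surely non-periodic. This is why the correction factors in [4, Theorem 1.3] equal $1$ almost everywhere.

Otherwise, let $d$ be a thick digit. The set $X_{\ne d}$ is compact and forward invariant, and it is a proper subset of $X$ by (1). Ergodicity and full support give $\nu(X_{\ne d})=0$. So almost every orbit avoids $X_{\ne d}$, and hence also its subset $X_{\rm thin}$. Apply Theorem 1(b) and (c).

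**Part 2.** The measure $\nu$ is non-atomic, so almost every $z$ is non-periodic. Theorem 1(a) covers the case of thin digits. If $\nu(X_{\rm thin})=0$, then almost every orbit avoids $X_{\rm thin}$, and Theorem 1(b) applies. This proves all the convergence statements.

Since $\pi\nu$ gives no mass to the rationals, the necessity of $\nu(X_{\rm thin})=0$ follows from the next lemma.

**Lemma 4.** *If $z\in X_{\rm thin}$ and $\pi z$ is irrational, then $\limsup_{\varepsilon\to0}\Delta_H\ge1/\log m$.*

*Proof.* Let $c$ be a coding of $z$ by thin digits, and put $(x_0,y_0)=(x(c),y(c))$. There are at least two rows, so (6) holds.

The distance from $m^ky_0$ to $\mathbb Z$ is never zero. Whenever it is below $1/(2m)$, it is multiplied by $m$ at the next step. So it is at least $1/(2m)$ for infinitely many $k$. For these $k$ take $\varepsilon=m^{-k}/(4m)$.

A sequence with $|y-y_0|<\varepsilon$ has the same first $k$ rows as $c$. It therefore has the same first $k$ digits, so $|x-x_0|\le n^{-k}$. Thus
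$$\{|y-y_0|<\varepsilon-n^{-k}\}\subset A\subset\{|y-y_0|<\varepsilon\}\subset[c_1\dots c_k].$$
Redefine $H^-$ as the set of words of length $K$ whose cylinders lie in the first of these sets. For large $k$ we have $m^{-K}\le n^{-k}$, so on $A\setminus H^-$ the coordinate $y$ lies in two intervals of length $2n^{-k}$. Rescaling (6) gives
$$\mu(A\setminus H^-)=O\big((m/n)^{\alpha k}\big)\,\mu[c_1\dots c_k]=o(\delta),$$
because $A$ contains $[c_1\dots c_{k+O(1)}]$.

So (9) and (12) hold for the new $E^-$. Membership in $E^-$ now depends only on rows, so $b=1_{E^-}$. By (2), $\Delta_H\ge1/\log m-O(1/h)$ for all small radii in this sequence. ∎

The condition $\nu(X_{\rm thin})=0$ does not follow from the hypotheses of [4, Theorem 1.4]. Take any $D$ with two thin digits and a thick digit. Let $\nu$ be the average of $\mu_{\max}$ and the uniform Bernoulli measure on the two thin digits. Then $\nu$ has full support and satisfies a bound like (6), so it meets those hypotheses. However, $\nu(X_{\rm thin})\ge1/2$.

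## Appendix. Markov holes

Nothing here is used above. As in the proofs in [4], we treat Markov holes symbolically.

Let $U\subset D^l$, and let $\tilde U\subset R^l$ consist of the row words all of whose lifts lie in $U$. Let $Y$ and $\tilde Y$ be the subshifts obtained by forbidding $U$ and $\tilde U$, and assume $Y\neq\emptyset$. Let $W_k$ and $\tilde W_k$ be the sets of words of length $k$ containing no word of $U$ and $\tilde U$ respectively.

For a Bernoulli measure $\mu$, the escape rate is $r_\mu(U)=-\lim k^{-1}\log\mu(W_k)$, and similarly for $\tilde U$. The limit exists by submultiplicativity.

By the pigeonhole principle, deleting boundedly many final letters from a word of $W_k$ leaves a word of $Y$. The same holds for $\tilde Y$. So, with $\tilde\mu_{\max}$ the uniform Bernoulli measure on $R^{\mathbb N}$,
$$h_{\rm top}(Y)=\log\#D-r_{\mu_{\max}}(U),\qquad h_{\rm top}(\tilde Y)=\log\#R-r_{\tilde\mu_{\max}}(\tilde U).$$

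Let $\mu_{\mathbf p}$ be the Bernoulli measure with weights $\mathbf p$, and let $\operatorname{Ent}$ denote Shannon entropy. We recall from [10] that
$$\dim_H\mu_{\mathbf p}=\frac{\eta\operatorname{Ent}(\mathbf p)+(1-\eta)\operatorname{Ent}(\pi\mathbf p)}{\log m}.$$

**Proposition 5.**

*(i) If $Y$ is mixing, then, as in [9],*
$$\dim_{\rm box}\Pi Y=\frac{\eta h_{\rm top}(Y)+(1-\eta)h_{\rm top}(\pi Y)}{\log m}.$$
*Consequently the formula of [4, Theorem 1.1],*
$$\dim_{\rm box}\Pi Y=\dim_{\rm box}X-\frac{\eta r_{\mu_{\max}}(U)+(1-\eta)r_{\tilde\mu_{\max}}(\tilde U)}{\log m},$$
*holds if and only if $h_{\rm top}(\pi Y)=h_{\rm top}(\tilde Y)$.*

*(ii) The upper bound of [4, Theorem 1.2] holds, even without mixing:*
$$\dim_H\Pi Y\le\sup_{\mathbf p}\Big\{\dim_H\mu_{\mathbf p}-\frac{\eta r_{\mu_{\mathbf p}}(U)+(1-\eta)r_{\pi\mu_{\mathbf p}}(\tilde U)}{\log m}\Big\}.$$

*(iii) If $Y$ is mixing and $\tilde U=\pi U$, then $\dim_H\Pi Y=\dim_HX-r_{\mu_{\dim}}(U)/\log m$.*

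*Proof.* When $Y$ is mixing, fix $q$ such that any two words of $Y$ can be joined by a word of length $q$.

(i) Put $k'=\lfloor\eta k\rfloor$, and let $N_k$ count words of length $k$. The covering number of $\Pi Y$ at scale $m^{-k}$ is comparable to the number of pairs (first $k'$ digits, next $k-k'$ rows) that occur in $Y$. This number lies between $N_{k'}(Y)N_{k-k'-q}(\pi Y)$ and $N_{k'}(Y)N_{k-k'}(\pi Y)$.

(ii) The set $\Pi Y$ lies in the carpet with block set $W_L$. Split $W_L$ into at most $(L+1)^{\#D}$ classes according to the vector $\mathbf p$ of digit frequencies. The class of $\mathbf p$ has at most $a=e^{L\operatorname{Ent}(\mathbf p)}\mu_{\mathbf p}(W_L)$ blocks. These lie above at most $a'=e^{L\operatorname{Ent}(\pi\mathbf p)}\pi\mu_{\mathbf p}(\tilde W_L)$ row words.

By subadditivity and concavity of $t\mapsto t^\eta$, the class contributes at most $a^\eta(a')^{1-\eta}$ to the sum in (1). Hence $\dim_H\Pi Y\le\max_{\mathbf p}\Phi_L(\mathbf p)+O(L^{-1}\log L)$, where
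$$\Phi_L(\mathbf p)=\dim_H\mu_{\mathbf p}+\frac{\eta\log\mu_{\mathbf p}(W_L)+(1-\eta)\log\pi\mu_{\mathbf p}(\tilde W_L)}{L\log m}.$$
Along $L=2^k$, the $\Phi_L$ form a decreasing sequence of upper semicontinuous functions on a compact simplex. So their maxima converge to the maximum of their limit, which is the stated bound.

(iii) Here admissibility depends only on rows. For the upper bound, apply (2) to $E=D^L\setminus W_L$, for which $b=1_E$, and let $L\to\infty$.

For the lower bound, fix a word $u$ of $Y$ of length $l$. Keep the blocks $w$ such that $\pi w$ begins with $\pi u$ and $wu$ contains no word of $U$. This condition depends only on rows, and all concatenations of kept blocks lie in $Y$. By mixing, every word of $Y$ of length $L-l-2q$ occurs at position $l+q+1$ of some kept block. So the kept blocks have measure at least a constant times $\mu_{\dim}(W_{L+O(1)})$. Apply (2) again and let $L\to\infty$. ∎

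**Why the corrections are needed.** In the following examples $m=5$ and $n=6$. The coding is injective, $X$ avoids all grid lines, and $Y$ is mixing.

1. It is asserted in [4] that $\pi Y=\tilde Y$. Take the digits $d_1=(1,1)$, $d_2=(3,1)$, $d_3=(1,3)$, and forbid $d_3d_1$ and $d_2d_3$. Then $\tilde U=\emptyset$, but the row word $313$ has no admissible lift. So $h_{\rm top}(\pi Y)<h_{\rm top}(\tilde Y)$, and the formula of [4, Theorem 1.1] fails.

2. Take $D=\{1,2,3\}\times\{1,2\}$ and forbid the column word $12$, so that $\tilde U=\emptyset$. The survivor set is a product, of dimension $\log_n\frac{3+\sqrt5}2+\log_m2$. The first lower bound in [4, Theorem 1.2], with uniform $\mathbf p$, is the larger number $\log_n\frac83+\log_m2$.

3. With the same $D$, forbid the row word $22$, so that $\tilde U=\pi U$. The dimension is $\log_n3+\log_m\frac{1+\sqrt5}2$. Let $\mathbf p$ have row weights $(\frac23,\frac13)$ and be uniform within rows. Then $e^{-r_{\mu_{\mathbf p}}(U)}=\frac{1+\sqrt3}3$, and the second lower bound in [4, Theorem 1.2] gives the larger number $\log_n3+\log_m\frac{1+\sqrt3}{2^{2/3}}$. So the supremum over $\mathbf p$ must be removed from that bound. With $\mu_{\mathbf p}=\mu_{\dim}$ it is an equality, by (iii).
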